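\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\x}{\check x}
\newcommand{\E}{\check E}
\newcommand{\cE}{\check{\mathcal E}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\bT}{\mathbf T}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Man}{\mathrm{Man}}
\newcommand{\Tg}{T_{\mathrm{geo}}}
\newcommand{\Tt}{T_{\mathrm{top}}}
\newcommand{\Tc}{T_{\mathrm{curv}}}
\newcommand{\Td}{T_{\mathrm{dR}}}
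\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Recovering differential cocycles from their trivializations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The trivializations of a differential cocycle of degree $k$ form a square that is a torsor for the fundamental square of differential cohomology in degree $k-1$. We prove a converse. In ordinary differential cohomology, the groupoid of cocycles on $M$ is equivalent to the groupoid of all such torsor squares that are natural in manifolds over $M$ and satisfy a weak gluing condition. For a generalized theory with countable coefficients, a connectivity $r$ and a top degree $s$ control the answer: the passage from cocycles to torsor squares is an equivalence if $s\le r$, full if $s\le 2r-1$, and essentially surjective if $s\le 3r-2$. Each bound is sharp for every $r$, and all three conclusions fail in differential $K$-theory.
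\end{abstract}

\maketitle

\section{Introduction}

A differential refinement $\E$ of a cohomology theory $E$ comes with a natural commutative square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{\E^k(M)\ar[r]^I\ar[d]_R & E^k(M)\ar[d]\\ \Omega^k(M)_E\ar[r] & H^k(M;V)_E,}}
\end{equation}
which records the characteristic class, curvature and de Rham class of an element of $\E^k(M)$. For ordinary cohomology, Redden \cite[Theorem 3.15]{Red} arranged the trivializations of a topologically trivial cocycle $\x$ of degree $k$ into a square of the same shape, and proved that it is a torsor for \eqref{eq:square} in degree $k-1$.

That theorem turns a cocycle into a square of sets, and all higher isomorphisms are discarded on the way. The purpose of this paper is to determine whether the cocycle can be recovered, and which squares of torsors occur.

More precisely, we let the square vary over all manifolds $N\to M$. Abstracting its properties, we define a \emph{torsor square} over $M$ to be a presheaf of sets $T$ on such manifolds, each $T(N)$ being empty or an $\E^{k-1}(N)$-torsor, together with an equivariant curvature map to $(k-1)$-forms. We ask that $T$ be locally non-empty, and that $T(N_1\cup N_2)$ be non-empty whenever sections over $N_1$ and $N_2$ agree on the overlap; there is a similar condition for disjoint unions. No coherence data and no integrality condition are imposed. Taking trivializations defines a functor
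\[ \bT\colon \cE^k(M)_0\longrightarrow \Tors^k(M) \]
from locally trivial differential cocycles to torsor squares.

Our main result, Theorem \ref{thm:main}, implies that in ordinary differential cohomology $\bT$ is an equivalence of groupoids, for every $k\ge1$ and all coefficients allowed in \cite{Red}. Thus every torsor square consists of the trivializations of a cocycle, unique up to unique isomorphism. For a general theory, let $\Phi$ be the corresponding flat theory, and suppose that $E^{k-j}(\pt)=0$ for $0<j<r$ and $\Phi^{k-j}(\pt)=0$ for $j>s$. The theorem states that $\bT$ is
\[
\text{an equivalence if } s\le r,\qquad \text{full if } s\le 2r-1,\qquad \text{essentially surjective if } s\le 3r-2.
\]
The last two statements assume that $E$ has countable coefficient groups. Theorem \ref{thm:sharp} shows that for no value of $r$ can any of these bounds be raised.

The paper has three further sections. Section \ref{sec:review} fixes the cocycle model and recalls some homotopy theory. Section \ref{sec:triv} defines torsor squares and proves the main theorem. The idea is that a torsor square is the same thing as a compatible family of cocycles on the manifolds where it is non-empty. These manifolds are the ones that lift to a single highly connected space $U\to M$, and the three bounds come from the connectivity of the one-, two- and three-fold fibrewise joins of $U$. Section \ref{sec:examples} gives an application to string structures and the counterexamples.

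We now describe related work. Trivializations of differential cocycles appear in \cite{Fre,HS}. Torsor statements for geometric string structures and their higher analogues are proved in \cite{Wal,Bec2}, and relative characters are studied in \cite{Bec1}. The extension of Redden's square to generalized theories, Proposition \ref{prop:square}, is a formal consequence of the framework of \cite{BNV}, and we do not regard it as new. These results go from a cocycle to a torsor. We know the opposite direction only in low degrees, where it is the description of a circle bundle with connection by its sheaf of sections \cite[Example 2.7]{HS}, \cite[\S4]{Red}. The uniqueness theorems of \cite{SS,BS} are similar in spirit to ours, but they characterize the groups $\E^k$ rather than torsors over them.

Several ideas are borrowed from topology. Meyer, Ganea and Hoo \cite{Mey,Gan,Hoo} give connectivity ranges in which a fibration is principal, and these are the closest analogues of Theorem \ref{thm:main} without differential forms. The use of fibrewise joins, and of cup products to obstruct their sections, goes back to Schwarz \cite{Sch}. The space $U$ is built by a variant of Brown's construction \cite{Bro}.

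\section{Review of differential cohomology}\label{sec:review}

Manifolds are smooth, second countable and without boundary. A space is a homotopy type, and fibres, limits and colimits of spaces are meant in the homotopical sense \cite{Lur}. We write $\Pi N$ for the homotopy type of a manifold $N$ when the distinction matters.

\subsection{Differential cocycles}
Fix a spectrum $E$, a graded real vector space $V$ that is finite-dimensional in each degree, and a map $c\colon E\to HV$. Let $\Phi$ be the fibre of $c$, and write $E_k=\Omega^\infty\Sigma^kE$. We denote by $\Omega^n(N)$ the $V$-valued forms of total degree $n$. Let $H^n(N;V)_E$ be the image of $c$, and let $\Omega^n(N)_E$ be the closed forms with class in this image.

The Hopkins--Singer construction \cite{HS}, in the form given in \cite[\S4]{BNV}, consists of the sheaves of spectra
\[ \E(n)(N)=E^N\times_{HV^N}H\Omega^{\ge n}(N),\qquad \E^n(N)=\pi_{-n}\E(n)(N). \]
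There are natural maps $I$ and $R$ as in \eqref{eq:square}, the image of $R$ is $\Omega^n(N)_E$, and there is an exact sequence
\begin{equation}\label{eq:exact}
0\to\Omega^{n-1}(N)_E\to\Omega^{n-1}(N)\xrightarrow{a}\E^n(N)\xrightarrow{I}E^n(N)\to0,\qquad R\circ a=d.
\end{equation}
Put $Z(n)^k(N)=\Omega^\infty\Sigma^k\E(n)(N)$. This is a sheaf of spaces, and
\begin{equation}\label{eq:cocycles}
Z(k)^k(N)=\Map(N,E_k)\times_{\Map(N,HV_k)}\Omega^k_{\mathrm{cl}}(N).
\end{equation}

\begin{defn}
The groupoid $\cE^k(N)$ of \emph{differential cocycles} is the fundamental groupoid of $Z(k)^k(N)$. A cocycle $\x$ is \emph{topologically trivial} if $I(\x)=0$, and \emph{locally trivial} if $I(\x)$ vanishes on each point of $N$. The locally trivial cocycles form a full subgroupoid $\cE^k(N)_0$.
\end{defn}

The quotient $\Omega^{\ge k-1}/\Omega^{\ge k}$ is $\Omega^{k-1}$, placed in degree $k-1$. This gives a fibre sequence of infinite loop spaces
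\begin{equation}\label{eq:fibre}
Z(k-1)^{k-1}(N)\xrightarrow{R}\Omega^{k-1}(N)\xrightarrow{a}Z(k)^k(N)\longrightarrow Z(k-1)^k(N),
\end{equation}
whose last term has $\pi_0=E^k(N)$ and $\pi_1=\E^{k-1}(N)$. Signs are fixed as in a cochain complex, where a path from $z$ to $z'$ is a cochain with coboundary $z'-z$. By \eqref{eq:fibre}, the topologically trivial cocycles are those isomorphic to some $a(\eta)$, and there are natural bijections
\begin{equation}\label{eq:hom}
\Hom_{\cE^k(N)}\big(a(\eta'),a(\eta)\big)\cong\{y\in\E^{k-1}(N)\mid R(y)=\eta'-\eta\}
\end{equation}
taking composition to addition.

Throughout the paper, $k$ is fixed, and $r\ge1$ and $s\in\{0,1,\dots,\infty\}$ satisfy
\begin{equation}\label{eq:rs}
E^{k-j}(\pt)=0\quad\text{for }0<j<r,\qquad\qquad \Phi^{k-j}(\pt)=0\quad\text{for }j>s.
\end{equation}

\begin{example}\label{ex:ordinary}
Let $\Lambda$ be a totally disconnected subgroup of a vector space $V$ in degree $0$, and let $c\colon H\Lambda\to HV$ be induced by the inclusion. The differential cochain complex of \cite{HS,Red} is a chain model for $\E(n)$. For $k\ge1$ every cocycle is locally trivial, and we may take $r=k$ and $s=k-1$.
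\end{example}

\subsection{Spaces over a manifold}
Fix a manifold $M$. For spaces $X$ and $L$ over $M$, let $\Gamma(X;L)$ be the space of maps $X\to L$ over $M$. A space is \emph{$n$-truncated} if its homotopy groups vanish above degree $n$; it may be empty. As usual, $(-1)$-connected means non-empty and $(-1)$-truncated means empty or contractible. We use the following standard consequence of obstruction theory.
\begin{equation}\label{eq:obstruction}
\parbox{0.85\textwidth}{If a map $X'\to X$ over $M$ has $n$-connected fibres and $L\to M$ has $n$-truncated fibres, then $\Gamma(X;L)\to\Gamma(X';L)$ is an equivalence.}
\end{equation}

Let $\Man_{/M}$ be the category of manifolds with a smooth map to $M$. Let $\cK$ be the $\infty$-category of spaces over $M$ that are equivalent to countable finite-dimensional CW complexes. A \emph{sieve} in either category is a full subcategory that contains the source of a morphism whenever it contains the target.

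\begin{lemma}\label{lem:models}
Every object of $\cK$ is equivalent to $\Pi N$ for some $N\in\Man_{/M}$. A countable coproduct of complexes of bounded dimension can be realized by a disjoint union of manifolds of one dimension. The pushout square of a diagram $X_1\leftarrow X_0\to X_2$ in $\cK$ can be realized by an open cover $N=N_1\cup N_2$.
\end{lemma}
\begin{proof}
A countable $n$-dimensional complex is equivalent to a locally finite $n$-dimensional polyhedron. Embed it properly in $\R^{2n+1}$, take an open regular neighbourhood, and deform the map to $M$ to a smooth one. This proves the first two statements. For the third, multiply $X_1$ and $X_2$ by a ray to make both maps proper, and then make the maps simplicial. The double mapping cylinder is a locally finite polyhedron. Embed it properly in a Euclidean space, and let $N_1$ and $N_2$ be the open derived neighbourhoods of its two halves.
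\end{proof}

\begin{lemma}\label{lem:local}
Suppose a class $\mathcal P$ of open subsets covers the manifold $N$ and is closed under open subsets, unions of two sets, and countable disjoint unions. Then $N\in\mathcal P$.
\end{lemma}
\begin{proof}
Every relatively compact open set lies in $\mathcal P$. Choose a proper function $\varphi\colon N\to[0,\infty)$. The sets $\varphi^{-1}(i-1,i+1)$ are disjoint for even $i$ and disjoint for odd $i$, and together they cover $N$.
\end{proof}

\section{Trivializations in differential generalized cohomology}\label{sec:triv}

\subsection{Trivializations of differential cocycles}

\begin{defn}
Let $\x\in\cE^k(N)$. We define $\Tg(\x)$ to be the set of homotopy classes of paths from $0$ to the image of $\x$ in $Z(k-1)^k(N)$. Similarly, $\Tt(\x)$ is the set of homotopy classes of paths from $0$ to the image of $\x$ in $\Map(N,E_k)$. Finally,
\[ \Tc(\x)=\{\eta\in\Omega^{k-1}(N)\mid a(\eta)=[\x]\in\E^k(N)\},\qquad \Td(\x)=\Tc(\x)/d\Omega^{k-2}(N). \]
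\end{defn}

In Example \ref{ex:ordinary} these are the four sets of \cite{Red}. By \eqref{eq:fibre}, an element of $\Tg(\x)$ is a pair $(\eta,\gamma)$, where $\eta$ is a form and $\gamma\colon a(\eta)\to\x$ is a morphism in $\cE^k(N)$. We put $\curv(\eta,\gamma)=\eta$.

\begin{prop}\label{prop:square}
Each of the four sets is non-empty if and only if $I(\x)=0$. In that case they form a commutative square, which is a torsor for the square on the right.
\[
\xymatrix{\Tg(\x)\ar[r]\ar[d]&\Tt(\x)\ar[d]\\ \Tc(\x)\ar[r]&\Td(\x)}\qquad\qquad
\xymatrix{\E^{k-1}(N)\ar[r]\ar[d]&E^{k-1}(N)\ar[d]\\ \Omega^{k-1}(N)_E\ar[r]&H^{k-1}(N;V)_E}
\]
\end{prop}
\begin{proof}
Path classes between two points in the same component of a space form a torsor for its fundamental group. This treats the upper two sets, and \eqref{eq:exact} treats the lower two. The top map is induced by $\E(k-1)(N)\to E^N$ and is equivariant along $I$, so it identifies $\Tt(\x)$ with $\Tg(\x)/a\Omega^{k-2}(N)$. In the notation of \eqref{eq:hom}, the action on $\Tg(\x)$ is $(\eta,\gamma)+y=(\eta+R(y),\gamma\circ y)$. Hence $\curv$ is equivariant along $R$, and since $Ra=d$ it descends to the right vertical map.
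\end{proof}

\subsection{Torsor squares}

\begin{defn}\label{def:torsor}
A \emph{torsor square} of degree $k$ over $M$ is a presheaf of sets $T$ on $\Man_{/M}$, with a natural action of $\E^{k-1}$ and a natural map $\curv\colon T\to\Omega^{k-1}$, subject to the following conditions.
\begin{itemize}
\item[(T1)] The action on each non-empty $T(N)$ is free and transitive, and $\curv(t+y)=\curv(t)+R(y)$.
\item[(T2)] The open sets $W\subset M$ with $T(W)\ne\emptyset$ cover $M$.
\item[(T3)] If $N=N_1\cup N_2$ is an open cover and there are $t_i\in T(N_i)$ agreeing on $N_1\cap N_2$, then $T(N)\neq\emptyset$. If $N$ is a countable disjoint union of open sets on which $T$ is non-empty, then $T(N)\ne\emptyset$.
\end{itemize}
A morphism is a natural map preserving the action and the curvature. We denote the resulting category by $\Tors^k(M)$.
\end{defn}

The other corners of the square are $\Tt=T/a\Omega^{k-2}$, $\Tc=\curv(T)$ and $\Td=\Tc/d\Omega^{k-2}$. The \emph{support} of $T$ is the sieve $S\subset\Man_{/M}$ on which $T$ is non-empty. The form $d\curv(t)$ does not depend on $t\in T(N)$. By (T2) there is therefore a unique closed form $\omega\in\Omega^k(M)$ with $d\curv(t)=f^*\omega$ for all $f\colon N\to M$ and all $t\in T(N)$. We call $\omega$ the \emph{total curvature}.

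For $\x\in\cE^k(M)$, put $T_{\x}(N)=\Tg(f^*\x)$. Condition (T1) holds by Proposition \ref{prop:square}. Condition (T3) holds because $T_{\x}$ is $\pi_0$ of a sheaf of spaces. Condition (T2) says that $\x$ is locally trivial. We thus obtain a functor
\[ \bT\colon\cE^k(M)_0\longrightarrow\Tors^k(M),\qquad \x\longmapsto T_{\x}, \]
and the total curvature of $T_{\x}$ is $R(\x)$.

\begin{rem}
In ordinary cohomology with $k\ge3$, the flat classes in $\E^{k-1}$ vanish locally. The sheafification of $T_{\x}$ is then the sheaf of primitives of $R(\x)$, and it remembers only the curvature. So the usual classification of sheaves of torsors does not describe $\Tors^k(M)$.
\end{rem}

\begin{prop}\label{prop:iso}
Every morphism $\phi\colon T\to T'$ of torsor squares is an isomorphism.
\end{prop}
\begin{proof}
By (T1), $\phi$ is bijective wherever $T$ is non-empty. Let $t\in T'(N)$; we must show that $T(N)\ne\emptyset$. Apply Lemma \ref{lem:local} to the open sets $W\subset N$ with $T(W)\neq\emptyset$. Only closure under the union of two sets $W_1,W_2$ is not immediate. The elements $\phi^{-1}(t|_{W_i})$ agree on the overlap because $\phi$ is injective, so (T3) applies.
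\end{proof}

We next translate torsor squares into cocycles. Regard a closed form $\omega\in\Omega^k(M)$ as a map $M\to HV_k$, and put
\[ L=M\times_{HV_k}E_k,\qquad \cG(X)=\pi_{\le1}\Gamma(X;L) \]
for any space $X$ over $M$. Each fibre of $L\to M$ is empty or equivalent to $\Phi_k$, and is therefore $s$-truncated. By \eqref{eq:cocycles}, $\cG(N)$ is the groupoid of cocycles on $N$ with curvature $f^*\omega$.

\begin{prop}\label{prop:family}
Let $T$ have support $S$ and total curvature $\omega$, and let
\[ \rho\colon\cG(M)\longrightarrow\lim_{N\in S}\cG(N) \]
be the restriction functor. There is an object $\xi_T$ of the limit with $\Hom(T,T_{\x})\cong\Hom(\xi_T,\rho\x)$ for all $\x\in\cG(M)$. If $T=T_{\x'}$, we may take $\xi_T=\rho\x'$, and then $\bT$ and $\rho$ agree on $\Hom(\x',\x)$.
\end{prop}
\begin{proof}
Let $\mathcal B(N)$ be the groupoid of $\E^{k-1}(N)$-torsors with an equivariant map to the set of primitives of $f^*\omega$. Pullback is defined by extension of the structure group. Let $\cG'(N)\subset\cG(N)$ be the full subgroupoid of topologically trivial cocycles. Then $\Tg\colon\cG'(N)\to\mathcal B(N)$ is a functor, natural in $N$.

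This functor is an equivalence. Every object of $\cG'(N)$ is isomorphic to some $a(\eta)$. The torsor $\Tg(a(\eta))$ has the base point $(\eta,\mathrm{id})$ of curvature $\eta$, so every object of $\mathcal B(N)$ is isomorphic to one of these. A morphism $\Tg(a(\eta'))\to\Tg(a(\eta))$ sends $(\eta',\mathrm{id})$ to $(\eta,\mathrm{id})+y$, where $y$ is any element with $R(y)=\eta'-\eta$. These morphisms correspond exactly to the morphisms \eqref{eq:hom}.

The restriction of $T$ to $S$ is an object of $\lim_S\mathcal B\simeq\lim_S\cG'$, which is a full subgroupoid of $\lim_S\cG$. Call this object $\xi_T$. Since $T$ is empty off $S$, a morphism $T\to T_{\x}$ is the same as a morphism of the restrictions to $S$. If either of the two Hom sets is non-empty, then $\rho\x$ lies in $\lim_S\cG'$, and the equivalence identifies them. The last statement is clear from the construction.
\end{proof}

\subsection{The support of a torsor square}
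In this subsection $T$ is a torsor square with support $S$.

\begin{lemma}\label{lem:glue}
If $N=N_1\cup N_2$ is an open cover, then elements of $\Tt(N_1)$ and $\Tt(N_2)$ that agree on the overlap are the restrictions of an element of $\Tt(N)$. The presheaf $\Tt$ takes countable disjoint unions to products. Membership in $S$ depends only on the smooth homotopy class of $N\to M$.
\end{lemma}
\begin{proof}
Lift the two elements to $t_i\in T(N_i)$. On the overlap they differ by some $a(\alpha)$. By a partition of unity, $\alpha$ is a difference of forms defined on $N_1$ and $N_2$, so we can change the lifts to make them agree. Thus $\Tt(N)$ is non-empty by (T3). After choosing an element of it, the first statement becomes the Mayer--Vietoris property of $E^{k-1}$. The second follows in the same way from (T3) and additivity.

Now let $h\colon N\times\R\to M$ be smooth with $h_0\in S$, and fix $t\in\Tt(N\times0)$. Put $J=(-1,2)$, and let $\mathcal P$ be the class of open sets $W\subset N$ with $\Tt(W\times J)\ne\emptyset$. We will use the following consequence of the homotopy invariance of $E$: wherever $\Tt$ is non-empty, restriction along a homotopy equivalence is a bijection.

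By (T2) and compactness, each point of $N$ has a neighbourhood $W$ for which $J$ is covered by a finite chain of intervals $J_i$ with $\Tt(W\times J_i)\ne\emptyset$. An element over $W\times(J_1\cup\dots\cup J_i)$ can be matched on the overlap by one over $W\times J_{i+1}$, and the two glue. Hence $\mathcal P$ covers $N$. For $W\in\mathcal P$, the element $t|_W$ extends uniquely to $W\times J$. The extensions for two sets in $\mathcal P$ therefore agree on the overlap, and the union lies in $\mathcal P$. The remaining hypotheses of Lemma \ref{lem:local} are clear. So $N\in\mathcal P$, and $h_1\in S$.
\end{proof}

Let $\bar S\subset\cK$ consist of the objects equivalent to $\Pi N$ for some $N\in S$. By Lemmas \ref{lem:models} and \ref{lem:glue} and smooth approximation, $\bar S$ is a sieve and $S=\Pi^{-1}(\bar S)$.

\begin{lemma}\label{lem:cofinal}
For every presheaf of spaces $Q$ on $\bar S$, the map $\lim_{\bar S}Q\to\lim_SQ\circ\Pi$ is an equivalence.
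\end{lemma}
\begin{proof}
We show that $\Pi\colon S\to\bar S$ is cofinal. By \cite[Theorem 4.1.3.1]{Lur}, it suffices to prove that
\[ \colim_{N\in S}\ \Map_{/M}(\Pi N_0,\Pi N) \]
is contractible for each $f_0\colon N_0\to M$ in $S$. Let $\mathbb A^p$ be the affine span of the standard $p$-simplex. The simplicial set $A(N)=C^\infty(N_0\times\mathbb A^\bullet,N)$ is naturally equivalent to $\Map(\Pi N_0,\Pi N)$; see \cite[Theorem 1.1]{BBP}. Choose a Kan fibration $B\to A(M)$ with $B$ contractible and with $f_0$ in its image. The mapping space over $M$ is then modelled by $A(N)\times_{A(M)}B$.

A simplex $b\in B_p$ determines a smooth map $N_0\times\mathbb A^p\to M$, that is, an object $N_b$ of $\Man_{/M}$. This map is homotopic to $f_0\circ\mathrm{pr}$, so $N_b\in S$. The set of $p$-simplices of our model is
\[ \coprod_{b\in B_p}\Hom_{S}(N_b,N). \]
The homotopy colimit of a corepresentable functor is a point, so the colimit of this set over $N\in S$ is $B_p$. Realizing in $p$ gives $B$, which is contractible.
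\end{proof}

Apply the lemma to the presheaf that sends $X$ to the groupoid of $E^{k-1}(X)$-torsors. It shows that $\Tt$ comes from a presheaf of $E^{k-1}$-torsors $\bar T$ on $\bar S$. We extend $\bar T$ to $\cK$ by the empty set. It has the following properties.
\begin{itemize}
\item[(a)] If $X$ is the pushout of $X_1\leftarrow X_0\to X_2$, then $\bar T(X)\to\bar T(X_1)\times_{\bar T(X_0)}\bar T(X_2)$ is onto.
\item[(b)] $\bar T$ takes countable coproducts of bounded dimension to products.
\item[(c)] If $X_0\to X_1\to\cdots$ have bounded dimension and carry compatible elements of $\bar T$, then their colimit lies in $\bar S$.
\item[(d)] For every disc $D^j\to M$ with $0\le j<r$, the map $\bar T(D^j)\to\bar T(\partial D^j)$ is onto.
\end{itemize}
Properties (a) and (b) follow from Lemmas \ref{lem:models} and \ref{lem:glue}. They imply (c), because the colimit is the pushout of the two maps $(\mathrm{id},\mathrm{id})$ and $(\mathrm{id},\mathrm{shift})$ from $\coprod X_i\sqcup\coprod X_i$ to $\coprod X_i$. For (d), the set $\bar T(D^j)$ is non-empty by (T2). When $j>0$, the cokernel of $E^{k-1}(D^j)\to E^{k-1}(\partial D^j)$ is $E^{k-j}(\pt)$, which vanishes by \eqref{eq:rs}.

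For a space $U$ over $M$, let $\langle U\rangle\subset\cK$ be the sieve of objects that admit a map to $U$ over $M$. We call $U$ \emph{admissible} if it is equivalent to a countable CW complex and the fibres of $U\to M$ are $(r-2)$-connected.

\begin{prop}\label{prop:generator}
The sieve $\bar S$ is a directed union of sieves $\langle U\rangle$ with $U$ admissible. If the homotopy groups of $E$ are countable, then $\bar S=\langle U\rangle$ for a single admissible $U$.
\end{prop}
\begin{proof}
Let $X\in\bar S$. Since $X$ and $M$ have countable homotopy groups, we can make $X$ admissible by attaching countably many cells of dimension less than $r$. By (a), (b) and (d), the result is still in $\bar S$. As $\bar S$ is closed under finite coproducts, the first statement follows.

Now assume countability. We construct finite complexes $\emptyset=U_0\subset U_1\subset\cdots$ over $M$, and compatible elements $u_m\in\bar T(U_m)$, with the following property.
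\begin{itemize}
\item[$(*)$] Let $K\subset K'$ be finite complexes over $M$, let $g\colon K\to U_m$ be a map over $M$, and let $t\in\bar T(K')$ restrict to $g^*u_m$. Then $g$ extends to a map $g'\colon K'\to U_{m'}$ over $M$, for some $m'\ge m$, with $g'^*u_{m'}=t$.
\end{itemize}
One such problem is solved by attaching $K'$ to the current stage along $K$ and applying (a). Each stage poses only countably many problems up to equivalence. Indeed, there are countably many finite pairs, the spaces of maps from a finite complex to $U_m$ or $M$ have countable homotopy groups, and $E^{k-1}(K')$ is countable. A diagonal enumeration therefore solves all the problems. Put $U=\bigcup U_m$.

Given $X\in\bar S$, choose $t\in\bar T(X)$ and exhaust $X$ by finite subcomplexes. Repeated use of $(*)$ gives a map $X\to U$ over $M$. Conversely, a map from an object of $\cK$ to $U$ factors through some skeleton $U^{(n)}=\bigcup_mU_m^{(n)}$, and this skeleton lies in $\bar S$ by (c). Hence $\bar S=\langle U\rangle$. Finally, (d) and $(*)$ show that $U\to M$ has the homotopy lifting property for $\partial D^j\subset D^j$ whenever $j<r$. So its fibres are $(r-2)$-connected.
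\end{proof}

\subsection{Descent}
Let $U$ be a space over $M$, and write $U^j$ for its $j$-fold fibre power over $M$. Let $\cG(U/M)$ be the limit of the cosimplicial groupoid $\cG(U^{\bullet+1})$. Its objects are \emph{descent data} $(\ell,g)$, consisting of $\ell\in\cG(U)$ and a morphism $g\colon p_1^*\ell\to p_2^*\ell$ in $\cG(U^2)$ that satisfies the cocycle identity in $\cG(U^3)$.

\begin{lemma}\label{lem:cech}
If $s<\infty$ and $U$ is a countable CW complex, then $\lim_{\langle U\rangle}\cG\simeq\cG(U/M)$, compatibly with restriction from $\cG(M)$.
\end{lemma}
\begin{proof}
For a space $Y$ over $M$, let $h_Y$ be the presheaf $\Map_{/M}(-,Y)$ on $\cK$. The sieve $\langle U\rangle$, regarded as a subobject of the terminal presheaf, is the realization of the \v{C}ech nerve $h_{U^{\bullet+1}}$. Each $U^j$ has countably many components and countable homotopy groups, so it is equivalent to a countable complex. It therefore suffices to show that the natural map $\cG(Y)\to\Map(h_Y,\cG)$ is an equivalence for every countable complex $Y$.

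The objects of $\cK$ are finite-dimensional, so $h_Y=\colim_n h_{Y^{(n)}}$. The skeleta $Y^{(n)}$ belong to $\cK$, whence $\Map(h_Y,\cG)=\lim_n\cG(Y^{(n)})$. By \eqref{eq:obstruction}, the map $\cG(Y)\to\cG(Y^{(n)})$ is an equivalence for all $n>s$.
\end{proof}

\begin{prop}\label{prop:joins}
If $U$ is admissible, the functor $\cG(M)\to\cG(U/M)$ is faithful for $s\le r$, full for $s\le2r-1$, and essentially surjective for $s\le3r-2$.
\end{prop}
\begin{proof}
Let $P_j$ be the $j$-fold fibrewise join of $U$, that is, the colimit of the fibre powers $U^A$ over the non-empty subsets $A\subset\{1,\dots,j\}$. Its fibres are $j$-fold joins of $(r-2)$-connected spaces, so they are $(jr-2)$-connected. For any $L'\to M$ we have $\Gamma(P_j;L')=\lim_A\Gamma(U^A;L')$.

Suppose $s\le r$. Given two paths with the same endpoints in $\Gamma(M;L)$, the homotopies between them are the sections of a space over $M$ with $(s-2)$-truncated fibres. By \eqref{eq:obstruction}, this space has a section over $M$ if it has one over $P_1=U$. Thus the functor is faithful.

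Suppose $s\le2r-1$. Paths from $\x'$ to $\x$ are the sections of a space $L'\to M$ with $(s-1)$-truncated fibres. A morphism of the associated descent data is represented by a section $\alpha\in\Gamma(U;L')$ with $p_1^*\alpha\simeq p_2^*\alpha$. Two copies of $\alpha$ and a choice of homotopy define a section over $P_2$. By \eqref{eq:obstruction} it comes from a section over $M$, whose restriction to $U$ is homotopic to $\alpha$. Thus the functor is full.

Suppose $s\le3r-2$, and let $(\ell,g)$ be a descent datum. A point of $\Gamma(P_3;L)$ consists of three sections over $U$, three paths between their pullbacks to $U^2$, and a homotopy filling the resulting triangle over $U^3$. Take three copies of $\ell$, three copies of a path representing $g$, and a homotopy provided by the cocycle identity. By \eqref{eq:obstruction}, this point comes from some $\x\in\Gamma(M;L)$. Restricting to $P_2\subset P_3$, we obtain morphisms $\alpha_1,\alpha_2\colon\x|_U\to\ell$ with
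\[ g\circ p_1^*\alpha_1=p_2^*\alpha_2\quad\text{in }\cG(U^2). \]
The cocycle identity forces $g$ to be the identity on the diagonal. Pulling back to the diagonal therefore gives $\alpha_1=\alpha_2$, and this morphism is an isomorphism from the descent datum of $\x$ to $(\ell,g)$.
\end{proof}

\subsection{Classification of torsor squares}

\begin{thm}\label{thm:main}
Let $r$ and $s$ satisfy \eqref{eq:rs}, and let $M$ be any manifold. The functor $\bT\colon\cE^k(M)_0\to\Tors^k(M)$ has the following properties.
\begin{enumerate}
\item If $s\le r$, it is an equivalence of groupoids.
\item If $s\le2r-1$ and the homotopy groups of $E$ are countable, it is full and induces a bijection on isomorphism classes.
\item If $s\le3r-2$ and the homotopy groups of $E$ are countable, it is essentially surjective.
\end{enumerate}
\end{thm}
\begin{proof}
Let $T$ be a torsor square with support $S$ and total curvature $\omega$, and consider the functor $\rho$ of Proposition \ref{prop:family}. By Lemma \ref{lem:cofinal}, its target is $\lim_{\bar S}\cG$.

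In the countable case, Proposition \ref{prop:generator} and Lemma \ref{lem:cech} identify $\rho$ with $\cG(M)\to\cG(U/M)$ for an admissible $U$. By Proposition \ref{prop:joins}, $\rho$ is full if $s\le2r-1$ and essentially surjective if $s\le3r-2$.

If $s\le r$, all three inequalities of Proposition \ref{prop:joins} hold. Then $\cG(M)\to\lim_{\langle U\rangle}\cG$ is an equivalence for every admissible $U$. Since $\bar S$ is a directed union of such sieves, $\rho$ is an equivalence without any countability assumption.

It remains to pass from $\rho$ to $\bT$. If $\rho$ is essentially surjective, then $\xi_T\cong\rho\x$ for some $\x$, and Proposition \ref{prop:family} gives a morphism $T\to T_{\x}$. The cocycle $\x$ is locally trivial by (T2), and the morphism is an isomorphism by Proposition \ref{prop:iso}.

Now take $T=T_{\x'}$. If $R(\x)\neq R(\x')$, then $\Hom(\x',\x)$ and $\Hom(T_{\x'},T_{\x})$ are both empty. Otherwise Proposition \ref{prop:family} identifies the map between them with the one induced by $\rho$. So $\bT$ is full, or faithful, whenever all the functors $\rho$ are. This proves (1), (3) and the fullness in (2). The bijection in (2) follows because $2r-1\le3r-2$.
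\end{proof}

Outside these ranges, the same argument measures exactly what is lost.

\begin{cor}\label{cor:join}
Suppose that $s<\infty$ and that $E$ has countable homotopy groups. Let $\x,\x'\in\cE^k(M)_0$, and let $F\to M$ be the fibre of the map $M\to E_k$ underlying $\x$. Then $T_{\x}\cong T_{\x'}$ if and only if $R(\x)=R(\x')$ and the flat class $[\x'-\x]\in\Phi^k(M)$ vanishes on the fibrewise join $F*_MF$.
\end{cor}
\begin{proof}
For $T_{\x}$ we have $\bar S=\langle F\rangle$, and $F$ is equivalent to a countable complex. By Propositions \ref{prop:iso} and \ref{prop:family} and Lemmas \ref{lem:cofinal} and \ref{lem:cech}, the two squares are isomorphic exactly when the curvatures agree and $\x\cong\x'$ in $\cG(F/M)$. As in the proof of Proposition \ref{prop:joins}, such an isomorphism gives a path from $\x$ to $\x'$ over $F*_MF$. Conversely, such a path gives $\alpha_1,\alpha_2$ over $F$ with $p_1^*\alpha_1=p_2^*\alpha_2$. These are equal by restriction to the diagonal, so they define an isomorphism in $\cG(F/M)$.
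\end{proof}

\section{Examples and counterexamples}\label{sec:examples}

\subsection{Ordinary cohomology}
Theorem \ref{thm:main}(1) and Example \ref{ex:ordinary} give the converse to the theorem of \cite{Red}.

\begin{cor}\label{cor:ordinary}
For every totally disconnected subgroup $\Lambda\subset V$ and every $k\ge1$, the Hopkins--Singer groupoid $\check{\mathcal H}^k(M;\Lambda)$ is equivalent to $\Tors^k(M)$. In particular, torsor squares are classified by differential characters, their total curvatures have periods in $\Lambda$, and each has automorphism group $H^{k-2}(M;V/\Lambda)$.
\end{cor}

More generally, let $E$ be connective with countable homotopy groups, and suppose that $\pi_i\Phi=0$ for $i>m$, where $m\ge0$. We may take $r=k$ and $s=k+m$. Hence $\E^k(M)$ classifies torsor squares in every degree $k>m$.

As an application, the formal properties of geometric string structures determine them up to isomorphism. We take $\Lambda=\Z\subset\R$ and $n\ge5$.

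\begin{cor}
Suppose that each principal $\mathrm{Spin}(n)$-bundle with connection $(P,\Theta)\to M$ is assigned an isomorphism class of torsor squares $T_{(P,\Theta)}$ of degree $4$ over $M$. Assume that the assignment is natural for connection-preserving bundle maps, and that the total curvature is the Chern--Weil form $\frac{p_1}{2}(\Theta)$. Then $T_{(P,\Theta)}\cong T_{\x}$, where $\x$ represents the Cheeger--Simons character \cite{CS} of $\frac{p_1}{2}$. In particular, $T_{(P,\Theta)}(M)$ is non-empty exactly when the integral class $\frac{p_1}{2}(P)$ vanishes.
\end{cor}
\begin{proof}
Corollary \ref{cor:ordinary} produces a natural character with the same curvature as the Cheeger--Simons character. The difference is a natural class in $H^3(M;\R/\Z)$. By \cite{NR}, $(P,\Theta)$ is the pullback of a bundle with connection over a manifold $B$ whose classifying map to $B\mathrm{Spin}(n)$ is as highly connected as we wish. Then $H^3(B;\R/\Z)=0$, so the difference vanishes.
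\end{proof}

\subsection{Sharpness of the bounds}
In this subsection juxtaposition of forms denotes the wedge product. We call a closed $V$-valued form on $M$ \emph{non-integral} if it does not lie in $\Omega^*(M)_E$.

\begin{prop}\label{prop:cups}
Let $\x\in\cE^k(M)_0$, and let $S$ be the support of $T_{\x}$. Let $\omega_1,\omega_2,\omega_3$ be closed real forms of positive degree on $M$ that become exact on every $N\in S$, and let $\beta$ be a closed $V$-valued form on $M$.
\begin{enumerate}
\item If $\omega_1\beta$ is non-integral of total degree $k-2$, then $\bT$ is not faithful.
\item If $\omega_1\omega_2\beta$ is non-integral of total degree $k-1$, then two non-isomorphic cocycles have isomorphic torsor squares.
\item If $\omega_1\omega_2\omega_3\beta$ is non-integral of total degree $k$, then some torsor square does not come from a cocycle.
\end{enumerate}
\end{prop}
\begin{proof}
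On a manifold $N\in S$, we write $\eta_i$ for a primitive of $\omega_i$. Recall that $a$ vanishes on exact forms.

(1) The element $a(\omega_1\beta)\in\E^{k-1}(M)$ is non-zero and has zero curvature. By \eqref{eq:hom} it defines a non-trivial automorphism of the zero cocycle, and hence of $\x$. It vanishes on every $N\in S$, so it acts trivially on $T_{\x}$.

(2) Put $\x'=\x+a(\omega_1\omega_2\beta)$. This cocycle has the same curvature as $\x$, and by \eqref{eq:exact} it is not isomorphic to $\x$. For $N\in S$, consider $a(\eta_1\omega_2\beta)\in\E^{k-1}(N)$. Changing $\eta_1$ by a closed form changes $\eta_1\omega_2\beta$ by an exact form, because $\omega_2$ is exact. So this element is well defined and natural in $N$. Its curvature is $\omega_1\omega_2\beta$, so by \eqref{eq:hom} it gives an isomorphism $\rho\x'\cong\rho\x$. Propositions \ref{prop:family} and \ref{prop:iso} now give $T_{\x}\cong T_{\x'}$.

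(3) For $N\in S$ and a closed real form $\zeta$ on $N$ of degree $|\omega_1|-1$, put
\[ \lambda(\zeta)=(-1)^{|\zeta|}\,a(\zeta\eta_2\omega_3\beta)\in\E^{k-1}(N). \]
Since $\omega_3$ is exact, this does not depend on $\eta_2$. Thus $\lambda$ is a natural homomorphism, and $R\lambda(\zeta)=\zeta\omega_2\omega_3\beta$. Let $T$ be empty off $S$, and for $N\in S$ define
\[ T(N)=\{(t,\eta_1)\mid t\in T_{\x}(N),\ d\eta_1=\omega_1\}\big/\big((t,\eta_1)\sim(t-\lambda(\zeta),\eta_1+\zeta)\big). \]
The group $\E^{k-1}(N)$ acts freely and transitively through the first entry, and the formula
\[ \curv(t,\eta_1)=\curv(t)+\eta_1\omega_2\omega_3\beta \]
is well defined and equivariant. So (T1) holds. Condition (T2) and the second half of (T3) depend only on the support, which is $S$.

Because $\lambda$ takes values in the image of $a$, the class of $t$ defines a natural map $T\to(T_{\x})_{\mathrm{top}}$. Compatible sections of $T$ on $N_1$ and $N_2$ therefore give $N_1\cup N_2\in S$, by Lemma \ref{lem:glue} applied to $T_{\x}$. Hence $T$ is a torsor square. Its total curvature $R(\x)+\omega_1\omega_2\omega_3\beta$ is non-integral, and so is not the curvature of any cocycle.
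\end{proof}

\begin{thm}\label{thm:sharp}
Let $r\ge1$. There are theories satisfying \eqref{eq:rs}, with finitely generated homotopy groups, for which $\bT$ is not faithful with $s=r+1$, not full with $s=2r$, and not essentially surjective with $s=3r-1$. In each case one can take $M=S^r\times S^r\times S^r$. For differential $K$-theory in degree $0$ on $\mathbb{CP}^3\times S^1$, the functor $\bT$ is neither faithful, nor full, nor essentially surjective.
\end{thm}
\begin{proof}
For each of the three values of $s$, take
\[ E=\Sigma^{r-k}H\Z^3\vee\Sigma^{s+1-k}H\Z, \]
with $V=\pi_*E\otimes\R$ and the canonical map $c$. Then $E^k(M)=H^r(M;\Z^3)\oplus H^{s+1}(M;\Z)$. The groups $\Phi^{k-j}(\pt)$ are non-zero only for $j=r-1$ and $j=s$, so \eqref{eq:rs} holds. Let $\omega_i$ be the pullback of a unit volume form on the $i$-th sphere. Choose $\x$ with characteristic class $([\omega_1],[\omega_2],[\omega_3];0)$. It is locally trivial, and each $\omega_i$ is exact wherever $\x$ is topologically trivial.

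Let $\beta$ be the constant form equal to half the generator of the last summand of $\pi_*E$. It has total degree $k-s-1$. For $j=1,2,3$, the form $\omega_1\cdots\omega_j\beta$ has total degree $jr+k-s-1$, and it is non-integral because it has a period $\frac12$. Its degree is $k-2$ for $(j,s)=(1,r+1)$, it is $k-1$ for $(j,s)=(2,2r)$, and it is $k$ for $(j,s)=(3,3r-1)$. Proposition \ref{prop:cups} applies in each case.

For $K$-theory, let $V=\R[u^{\pm1}]$ with $|u|=2$, and let $c$ be the Chern character. Let $\x$ refine $[\mathcal O(1)]-1$, and let $\omega_1=\omega_2=\omega_3$ represent $c_1(\mathcal O(1))$. This form is exact wherever $\x$ is topologically trivial. In the three parts of Proposition \ref{prop:cups}, take $\beta$ to be $\sqrt2\,u^{-2}$, $\sqrt2\,u^{-3}d\theta$ and $\sqrt2\,u^{-3}$ respectively, where $d\theta$ is the unit volume form of $S^1$. The resulting forms have total degrees $-2$, $-1$ and $0$. Each has an irrational period, so none represents a Chern character.
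\end{proof}

\end{document}
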